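\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Dolbeault Langlands for $\mathrm{GL}_2$ via wall-crossing]{Dolbeault geometric Langlands for $\mathrm{GL}_2$ with reduced spectral curves via wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
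\newcommand{\rB}{\mathrm{B}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hig}{\mathrm{Higgs}}
\newcommand{\cHecke}{\mathcal{H}ecke}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\IndL}{IndL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
Toda proved the Dolbeault geometric Langlands conjecture of P\u{a}durariu--Toda for $\GL_2$ over the locus of reduced spectral curves. We give a short proof of his theorem, including the compatibility with Wilson/Hecke operators.

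The main point is that the weights of the Arinkin sheaf can be read off at line bundles, so that the Fourier--Mukai transform turns a stability parameter into an interval of weights. Used in both directions, this reduces the theorem to the autoduality of fine compactified Jacobians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
Fix a smooth projective curve $C$ of genus $g$, and put $n=2g-2$. We write $\Hig=\coprod_{\chi}\Hig(\chi)$ for the derived stack of rank two Higgs bundles on $C$, decomposed by degree, and $\Hig\to\rB$ for the Hitchin map. The semistable locus $\Hig(\chi)^{\sst}$ is quasi-compact, but $\Hig(\chi)$ is not. P\u{a}durariu and Toda attached to the latter a \emph{limit category}, cut out by bounds on the weights of automorphism groups. For $\GL_2$ their Dolbeault geometric Langlands conjecture reads as follows.

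\begin{conj}[\cite{PT}]\label{conj}
For $\chi,w\in\Z$, the categories
\[
\IndCoh_{\cN}(\Hig(w)^{\sst})_{-\chi}\quad\text{and}\quad\IndL_{\cN}(\Hig(\chi))_w
\]
are equivalent over $\rB$, compatibly with Wilson/Hecke operators.
\end{conj}

Let $\rB^{\red}\subset\rB$ be the locus of reduced spectral curves, and $\Hig^{\red}$ its preimage. Put $\chi'=\chi+n$ and $w'=w+n$. The purpose of this paper is to give a short proof of the following theorem of Toda~\cite[Theorems~1.2 and~1.4]{Toda}.

\begin{thm}\label{thm:main}
The Fourier--Mukai transform given by the Arinkin sheaf is a $\rB^{\red}$-linear equivalence
\[
\Phi^{\rP}\colon\IndCoh_{\cN}(\Hig^{\red}(w)^{\sst})_{-\chi'}
\xrightarrow{\ \sim\ }\IndL_{\cN}(\Hig^{\red}(\chi))_{w'},
\]
and it intertwines the Wilson operator with the Hecke operator. Thus Conjecture~\ref{conj} holds over $\rB^{\red}$.
\end{thm}

The determinant of the universal bundle at a point of $C$ has central weight two, so twisting by its powers replaces $(\chi',w')$ by $(\chi,w)$. As in~\cite{Toda}, the Wilson/Hecke compatibility is stated before this twist.

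\subsection{Summary of the ingredients}
We quote two results on the kernel, both of which are also inputs in~\cite{Toda}: its existence as a flat Cohen--Macaulay sheaf (Theorem~\ref{thm:P}), and the autoduality of fine compactified Jacobians (Theorem~\ref{thm:MRV}). To these we add three elementary facts.

\smallskip
\noindent\textbf{(i) Weights of the Arinkin sheaf} (Proposition~\ref{prop:weight}). A non-zero summand of a maximal Cohen--Macaulay sheaf is non-zero at some generic point. The generic points of a Hitchin fiber are line bundles, and there the weight is a degree.

\smallskip
\noindent\textbf{(ii) Crossing one wall} (Lemma~\ref{lem:wall}). Under a weight bound, perturbing the stability condition does not change cohomology.

\smallskip
\noindent\textbf{(iii) Smallness of the Hecke correspondence} (Lemma~\ref{lem:small}). A depth count shows that the Hecke eigenproperty can be checked in codimension one.

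\subsection{History}
The Dolbeault correspondence was proposed by Donagi--Pantev~\cite{DP}. For smooth spectral curves it is Mukai's duality~\cite{Muk}, and for integral ones it is due to Arinkin~\cite{Ari}. He also stated the Hecke eigenproperty, which Groechenig~\cite{Gro} proved in the integral case. Melo--Rapagnetta--Viviani~\cite{MRV} extended the autoduality to fine compactified Jacobians of reduced curves. These are projective schemes, and see neither the strictly semistable sheaves nor the infinitely many unstable strata in Theorem~\ref{thm:main}.

Toda~\cite{Toda} deduces the equivalence from three statements. The first is the Wilson/Hecke compatibility, proved with nested and isospectral Hilbert schemes by reduction to~\cite{Gro}. The second is the generation of the two sides by iterated Wilson and Hecke operators. The third is the Whittaker normalization, proved with explicit resolutions of the Arinkin sheaf. The sequel~\cite{TodaA} follows the same strategy for type $A$ singularities in any rank. Our proof of the equivalence needs none of the three statements, nor the structure theory of limit categories in~\cite{PT}. We prove the first statement separately, and the third becomes a consequence (Remark~\ref{rmk:whit}).

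Several ideas are borrowed. From~\cite{Toda} we take the functor, the observation that nilpotent singular support means zero singular support here, and the comparison of kernels by Cohen--Macaulay extension. The idea of perturbing the stability condition on an \'etale chart, controlling the error by local cohomology and then applying~\cite{MRV} comes from~\cite[Sections~5.3 and~5.4]{Toda}. That the weight condition is dual to semistability is pointed out in~\cite{TodaA}. Lemma~\ref{lem:wall} is a case of the quantization theorem of Teleman~\cite{Tel} and Halpern-Leistner~\cite{HL}, which underlies the theory of windows~\cite{Seg,HL,BFK}. The last step of Proposition~\ref{prop:extend} is the mechanism behind the $!$-extension functors of~\cite{PT}. We prove directly what we need of all these.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
We first dispose of low genus. If $g=0$, then $\rB^{\red}$ is empty. If $g=1$, then over an \'etale double cover of $\rB^{\red}$ a Higgs bundle is a pair of Higgs line bundles. Semistability says that both degrees are $w/2$, and the limit condition says that both weights are $w/2$. So the functor is a product of Mukai's equivalences, indexed by the decompositions $\chi=\chi_1+\chi_2$, and the Wilson/Hecke compatibility is the identity~\eqref{eq:eigen}. From now on $g\geq2$.

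The Wilson/Hecke compatibility is proved in Section~\ref{sec:hecke}. The equivalence is proved independently in Section~\ref{sec:equiv}, in three steps.

\begin{step}
On an \'etale chart of the base, the stacks $X$ and $Y$ of Higgs bundles of degrees $w$ and $\chi$ are covered by semistable loci $X^a$ and $Y^q$, where $a,q\in\frac12\Z$. The walls are the integers. The transform of a perfect complex on $X^a$ has weights in $[a,a+n]$. For $a=w/2$ this is the condition defining the limit category.
\end{step}

\begin{step}
Let $q\notin\Z$. The same estimate in the opposite direction, together with~\cite{MRV}, identifies perfect complexes on $Y^q$ with the window $\mathbb{W}_q$ of perfect complexes on $X^{w/2}$ with weights in $[-q-n,-q]$.
\end{step}

\begin{step}
For $A\in\mathbb{W}_q$, morphisms from the transform of $A$ to any object of the limit category can be computed on $Y^q$. As $q$ varies, the windows generate the source, which gives full faithfulness. The loci $Y^q$ detect non-zero objects of the target, which gives essential surjectivity.
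\end{step}

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic zero. The symbols $\QCoh$, $\Coh$ and $\Perf$ denote dg-categories, and all functors, including $\Gamma$ and $\Hom$, are derived. A subscript such as $\QCoh(-)_w$ indicates the \emph{central weight}, that is, the weight of the scalar automorphisms. We write $(-)^{\cl}$ for the classical truncation, and $k[-1]=\Spec k[\epsilon]$ with $\deg\epsilon=-1$. We abbreviate ``maximal Cohen--Macaulay'' to MCM.

\section{Preliminary}

\subsection{Moduli stacks of Higgs bundles}\label{subsec:higgs}
Let $\pi\colon S\to C$ be the total space of $\Omega_C$, with tautological section $y$. We identify a Higgs bundle $(V,\theta)$ with the sheaf $M$ on $S$ defined by
\begin{equation}\label{eq:BNR}
0\to\pi^*(V\otimes\Omega_C^{-1})\xrightarrow{\,y-\theta\,}\pi^*V\to M\to0,
\end{equation}
and we put $\deg M=\deg V$. The Hitchin base is $\rB=\Gamma(\Omega_C)\oplus\Gamma(\Omega_C^2)$. Set
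\[
\cB=(\rB^{\red})^{\cl},\qquad\cH=\Hig\times_{\rB}\cB .
\]
Let $\cC\to\cB$ be the spectral curve, and $\cE$ the universal sheaf on $\cH\times_{\cB}\cC$.

We use the following standard facts. The stack $\cH$ is classical, and $\cH\to\cB$ is flat and lci of constant relative dimension~\cite[Theorem~2.2.4]{BD}, \cite{Gin}. Its fiber $\cH_b$ is the stack of rank one torsion-free sheaves on $\cC_b$, and $\cC_b$ is smooth for general $b$. The stack $\cH(\chi)^{\sst}$ is the quotient of a quasi-projective scheme by a linearized action of a general linear group, and it has a good moduli space which is projective over $\cB$~\cite{Nit,Sim}.

The subgroup $k[-1]=H^1(\Omega_C)[-1]$ of $\Gamma(\Omega_C)$ acts on $S$ by fiberwise translation, hence on $\Hig$ and $\rB$. This action accounts for all the derived structure.

\begin{lemma}\label{lem:derived}
Let $\cZ\to\rB^{\red}$ be a $k[-1]$-equivariant map of derived stacks such that $\cZ\times_{\rB}\cB$ is classical. Then the action map $\cZ^{\cl}\times k[-1]\to\cZ$ is an isomorphism. Under these isomorphisms, equivariant maps and equivariant sheaves are pulled back from the truncations. In particular $\Hig^{\red}\simeq\cH\times k[-1]$.
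\end{lemma}

\begin{proof}
Translation by $\alpha$ adds $2\alpha$ to the trace, which gives the first claim for $\cZ=\rB^{\red}$. The general case follows by base change. The second claim restates equivariance.
\end{proof}

The curve $\cC_b$ is either integral, or a union $C_1\cup C_2$ of two sections of $\pi$ with $C_1\cdot C_2=n$. In the second case, for $M\in\cH_b$, let $M_i$ be the restriction of $M$ to $C_i$ modulo torsion. Then $M\subset M_1\oplus M_2$, and we call $M$ \emph{split} if equality holds. Having ordered the components, we define
\begin{equation}\label{eq:I}
I(M)=[\deg M-\deg M_2,\ \deg M_1]\subset\mathbb{R}.
\end{equation}
This is a non-empty interval with integer endpoints, and it has length $n$ if $M$ is a line bundle. If $\cC_b$ is integral we put $I(M)=\mathbb{R}$. In both cases $M$ is semistable if and only if $\frac12\deg M\in I(M)$.

\begin{lemma}\label{lem:basic}
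Let $b\in\cB$.
\begin{enumerate}
\item For $M\in\cH_b$, the group $\Aut(M)$ is $\Gm^2$ if $M$ is split, and $\Gm$ otherwise.
\item For line bundles $N_i$ on $C_i$, both $\Hom_S(N_1,N_2)$ and $\Hom_S(N_2,N_1)$ are isomorphic to $k^n[-1]$.
\item Line bundles are dense in $\cH_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\End(M)$ is finite-dimensional and consists of rational functions on $\cC_b$. So it is $k$ or $k\times k$, which gives (1). In (2), the only non-zero local Ext sheaf is $\mathcal{E}xt^1$, and it has length $C_1\cdot C_2$. Line bundles are dense among simple sheaves by~\cite[Theorem~2.3]{MRV0}. By (1) and (2) a split sheaf is a limit of simple extensions, so (3) follows.
\end{proof}

\subsection{Limit categories}
We recall the definition from~\cite{PT}. Let $\nu\colon B\Gm\to\Hig$ have image $M$, and put $\mathfrak{g}=\End(M)$ and $\mathfrak{e}=\Ext^1_S(M,M)$. The map $\nu$ has a quasi-smooth extension $\nu^{\mathrm{reg}}$ to $\mathfrak{g}^{\vee}[-1]/\Gm$, called its regularization. Let $\iota$ be the projection of this stack to $B\Gm$, and let $c_1$ denote the sum of the weights of a representation.

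For a quasi-compact open $\cU\subset\Hig(\chi)$, the category $\LL(\cU)_{w'}$ consists of those $F\in\Coh(\cU)$ such that, for every $\nu\colon B\Gm\to\cU$, the weights of $\iota_*\nu^{\mathrm{reg}*}F$ lie in
\begin{equation}\label{eq:limit}
\left[\tfrac12c_1(\mathfrak{e}^{<0}),\ \tfrac12c_1(\mathfrak{e}^{>0})\right]
+\tfrac12c_1(\mathfrak{g})+\tfrac{w'}{2}c_1(V_c).
\end{equation}
Here $V_c$ is the fiber of $\pi_*M$ at a point $c\in C$. One puts $\IndL=\lim_{\cU}\Ind\LL(\cU)$, and $\IndL_{\cN}$ is its subcategory of objects with nilpotent singular support.

Over $\rB^{\red}$ the regularization can be ignored, for the following reason.

\begin{lemma}\label{lem:nak}
Let $\Lambda$ be an exterior algebra on generators of degree $-1$ and weight zero. Let $K$ be a $\Gm$-equivariant dg $\Lambda$-module with finite-dimensional cohomology. Then $K$ and $K\otimes_{\Lambda}k$ have the same set of weights.
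\end{lemma}

\begin{proof}
The weight decomposition of $K$ is a decomposition of $\Lambda$-modules, and $-\otimes_\Lambda k$ preserves the top cohomology of each summand.
\end{proof}

For a coherent complex $F$ and a split sheaf $M=M_1\oplus M_2$, let $\wt_M(F)\subset\Z$ be the set of weights of $\Aut(M_1)=\Gm$ on the derived fiber of $F$ at $M$.

\begin{lemma}\label{lem:limit}
Let $\cU\subset\Hig^{\red}(\chi)$ be a quasi-compact open substack. Then $\IndCoh_{\cN}(\cU)=\QCoh(\cU)$, and $\LL(\cU)_{w'}$ consists of those $F\in\Coh(\cU)_{w'}$ such that
\begin{equation}\label{eq:window}
\wt_M(F)\subset[w/2,\ w/2+n]\quad\text{for all split }M\in\cU.
\end{equation}
\end{lemma}

\begin{proof}
All stabilizers are tori. Hence $\cN$ is the zero section, and the first claim is~\cite[Theorem~4.2.6]{AG}. For the same reason $\mathfrak{g}$ has weight zero, so by Lemma~\ref{lem:nak} we may replace $\iota_*\nu^{\mathrm{reg}*}F$ by $\nu^*F$. For central $\nu$, the condition~\eqref{eq:limit} says that $F$ has central weight $w'$. It remains to test the cocharacter $\Aut(M_1)$ at split points. By Lemma~\ref{lem:basic}(2), the interval~\eqref{eq:limit} is then $[-n/2,n/2]+w'/2$.
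\end{proof}

So $\IndL_{\cN}(\Hig^{\red}(\chi))_{w'}$ is a full subcategory of $\QCoh(\Hig^{\red}(\chi))_{w'}$. We will use only two of its properties.
\begin{itemize}
\item[(L1)] It is closed under colimits, and contains the perfect complexes of central weight $w'$ which satisfy~\eqref{eq:window}.
\item[(L2)] On a quasi-compact open substack, each of its objects is a filtered colimit in $\QCoh$ of coherent complexes which satisfy~\eqref{eq:window}.
\end{itemize}
For (L2), apply the continuous functor $\IndCoh\to\QCoh$, which is left inverse to the inclusion. Both properties hold whether the singular support condition is imposed before or after ind-completion.

\subsection{Arinkin sheaf}
Consider the pairs $(E,M)\in\cH\times_{\cB}\cH$ in which at least one member is a line bundle. On this open substack, the Poincar\'e bundle has fibers
\begin{equation}\label{eq:P}
\det\Gamma(E\otimes M)\otimes\det\Gamma(E)^{-1}\otimes\det\Gamma(M)^{-1}\otimes\det\Gamma(\cO_{\cC_b}).
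\end{equation}
On $\cH(w)\times_{\cB}\cH(\chi)$ its central weights are $(\chi',w')$.

\begin{thm}[{\cite[Section~4]{Ari}, \cite[Section~4]{MRV}, \cite[Corollary~3.2.3]{Li}}]\label{thm:P}
The Poincar\'e bundle extends to an MCM sheaf $\cP$ on $\cH\times_{\cB}\cH$ which is flat over each factor.
\end{thm}

Arinkin's theorem is stated for integral curves, but the key proposition in~\cite[Section~4.1]{Ari} allows any rank one torsion-free sheaf on any reduced curve in a smooth surface. The version for stacks of Higgs bundles is in~\cite{Li}; that part of~\cite{Li} does not use the assumption on the degree of the twisting line bundle.

By flatness and~\cite[6.3.3]{EGA}, the restrictions of $\cP$ to $\cH_b\times\cH_b$, to $\cH_b\times\{M\}$ and to $\{E\}\times\cH_b$ are MCM. We define
\[
\Phi\colon\QCoh(\cH(w)^{\sst})_{-\chi'}\to\QCoh(\cH(\chi))_{w'},\qquad
\Phi(A)=p_{2*}(p_1^*A\otimes\cP).
\]
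The functor $\Phi^{\rP}$ of Theorem~\ref{thm:main} is the transform relative to $\rB^{\red}$ with kernel $\rP=\cP\boxtimes\cO_{k[-1]}$. In other words, $\Phi^{\rP}=\Phi\otimes\id_{\QCoh(k[-1])}$.

\subsection{Fourier--Mukai transform of fine compactified Jacobians}
Order the components of $\cC_b$, and let $\cH_b(\chi)^q\subset\cH_b(\chi)$ be the locus where $q\in I(M)$. For $q\in\frac12+\Z$, it is a trivial $\Gm$-gerbe over a fine compactified Jacobian of $\cC_b$. When $\cC_b$ is reducible, the corresponding general polarization in the sense of~\cite{MRV} is $(q+1-g,\ \chi-q+1-g)$. The next statement is therefore a case of~\cite[Theorem~A]{MRV}; the comment following that theorem covers arbitrary degrees.

\begin{thm}[\cite{Ari,MRV}]\label{thm:MRV}
For $b\in\cB$ and $a,q\in\frac12+\Z$, the kernel $\cP$ induces an equivalence
$\Coh(\cH_b(w)^a)_{-\chi'}\simeq\Coh(\cH_b(\chi)^q)_{w'}$.
\end{thm}

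\section{Compatibility of Wilson/Hecke operators}\label{sec:hecke}

\subsection{The operators}
Let $\mathrm{Hecke}$ be the derived stack of exact sequences
\begin{equation}\label{eq:hecke}
0\to M\to M'\to\cO_x\otimes\ell\to0,
\end{equation}
where $M'\in\Hig^{\red}$, $x\in S$, and $\ell$ is a line. Let $\ev_1$, $\ev_2$, $\ev_3$ send~\eqref{eq:hecke} to $M$, $M'$, $x$. Write $\mathrm{E}$ for the universal sheaf on $S\times\Hig^{\red}$, and $p$ for the projection along $S$. As in~\cite[Section~3]{Toda}, the Wilson and Hecke operators are
\begin{align*}
\mathrm{W}&=p_*(-\otimes\mathrm{E})\colon\QCoh(S\times\Hig^{\red,\sst})\to\QCoh(\Hig^{\red,\sst}),\\
\mathrm{H}&=\ev_{1*}(\ev_3,\ev_2)^*\colon\QCoh(S\times\Hig^{\red})\to\QCoh(\Hig^{\red}).
\end{align*}
Let $\cHecke$ be the base change of $\ev_2$ to $\cH$.

\begin{lemma}\label{lem:hecke}
The stack $\cHecke$ is classical, and $\ev_2\colon\cHecke\to\cH$ is flat and lci of relative dimension one. The map
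\[
(\ev_1,\ev_3)\colon\cHecke\to\cH\times_{\cB}\cC
\]
is projective with fibers of dimension at most one. It is an isomorphism over the locus where $M$ is invertible at $x$.
\end{lemma}

\begin{proof}
By~\eqref{eq:BNR}, $\cHecke$ is the derived zero locus of a section of a rank two bundle on the $\mathbb{P}^1$-bundle of line quotients of $\pi^*V$ over $S\times\cH$. The fiber of $\ev_2$ over $M'$ maps onto $\cC_b$, bijectively over the smooth locus and with at most a $\mathbb{P}^1$ over each singular point. So it has the expected dimension one, which gives the first claim.

The duality $M\mapsto M^D=\mathcal{E}xt^1_S(M,\cO_S)$ turns~\eqref{eq:hecke} into a length one quotient of $M^D$ supported at $x$. Hence $(\ev_1,\ev_3)$ is the projectivization of the sheaf $\cE^D$ on $\cH\times_{\cB}\cC$. This sheaf is locally generated by two elements, and it is invertible wherever $\cE$ is.
\end{proof}

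\subsection{Wilson/Hecke compatibility}
The following lemma is proved in Subsection~\ref{subsec:small}. It is a coherent analogue of the fact that small maps preserve intersection complexes; compare~\cite{AB}.

\begin{lemma}\label{lem:small}
Let $f\colon\widetilde{\cM}\to\cM$ be a projective morphism between Gorenstein stacks of the same pure dimension, with fibers of dimension at most one. Suppose that $f$ is an isomorphism outside a closed substack $\cZ\subset\cM$ of codimension at least three. If $\widetilde{N}$ and $N$ are MCM sheaves on $\widetilde{\cM}$ and $\cM$ which are isomorphic over $\cM\setminus\cZ$, then $f_*\widetilde{N}\cong N$.
\end{lemma}

\begin{thm}\label{thm:WH}
There is an isomorphism $\Phi^{\rP}\circ\mathrm{W}\cong\mathrm{H}\circ(\id\otimes\Phi^{\rP})$.
\end{thm}

\begin{proof}
All the maps and kernels defining the two sides are $k[-1]$-equivariant. By Lemmas~\ref{lem:derived} and~\ref{lem:hecke}, it is enough to treat their classical truncations. Consider
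\[
f=\id\times(\ev_1,\ev_3)\colon\quad
\widetilde{\cM}=\cH\times_{\cB}\cHecke\ \longrightarrow\ \cM=\cH\times_{\cB}\cH\times_{\cB}\cC,
\]
and the sheaves
\[
\widetilde{N}=(\id\times\ev_2)^*\cP,\qquad N=p_{12}^*\cP\otimes p_{13}^*\cE .
\]
By base change and the projection formula, the two functors have kernels $N$ and $f_*\widetilde{N}$, with the first factor restricted to $\cH^{\sst}$. We check the hypotheses of Lemma~\ref{lem:small}.

Both stacks are lci of the same pure dimension. The sheaf $\widetilde{N}$ is MCM because $\ev_2$ is flat and lci. The complex $N$ is an MCM sheaf by~\cite[6.3.3]{EGA}, because $p_{13}^*\cE$ is flat over $\cH\times_{\cB}\cH$ with MCM fibers.

Let $\cZ$ be the locus of triples $(E,M,x)$ such that $M$ is not invertible at $x$. On $\cZ$ the curve is singular, $M$ is not a line bundle, and $x$ is a singular point. These are conditions of positive codimension on $\cB$, $\cH_b$ and $\cC_b$ respectively, by Lemma~\ref{lem:basic}(3). So $\cZ$ has codimension at least three.

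On the locus where $E$ is a line bundle and $x$ is a smooth point, the sequence~\eqref{eq:hecke} and the formula~\eqref{eq:P} give a canonical isomorphism
\begin{equation}\label{eq:eigen}
\cP|_{(E,M')}\cong\cP|_{(E,M)}\otimes(E|_x\otimes\ell)\otimes\ell^{-1}\cong\cP|_{(E,M)}\otimes E|_x,
\end{equation}
that is, $\widetilde{N}\cong N$. The complement of this locus has codimension at least two, by the same count as above. Since both sheaves are MCM, the isomorphism extends to $\cM\setminus\cZ$. Now Lemma~\ref{lem:small} applies.
\end{proof}

\section{Dolbeault Langlands via wall-crossing}\label{sec:equiv}

\subsection{A chain of walls}
A \emph{chart} is an affine scheme $T$, \'etale over $\cB$, together with two disjoint sections $x_1,x_2$ of $\cC_T\to T$ lying over one point $c\in C$. The sections then lie in the smooth locus of the fibers. Charts cover $\cB$, since a reduced spectral curve is unramified over a general point of $C$.

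Fix a chart. For a reducible fiber $\cC_t$, order the components so that $x_i\in C_i$. Put
\[
X=\cH(w)\times_{\cB}T,\qquad Y=\cH(\chi)\times_{\cB}T .
\]
For $q\in\frac12\Z$, let $Y^q\subset Y$ be the locus where $q\in I(M)$. By~\eqref{eq:I},
\[
Y=\bigcup_{m\in\Z}Y^m,\qquad Y^m\cap Y^{m+1}=Y^{m+1/2}\quad(m\in\Z).
\]
For a coherent complex $F$ on an open substack of $Y$, let $\wt(F)$ be the union of the sets $\wt_M(F)$ over its split points $M$. We use the same notation on $X$, to which the two lemmas below apply equally. Note that $X^{w/2}$ is the semistable locus.

\begin{lemma}\label{lem:gen}
The locus $Y^q$ is open and quasi-compact, and has a good moduli space $\rho\colon Y^q\to\overline{Y}{}^q$ which is projective over $T$. The map $\rho$ and the line bundles $\cL_i=\cE|_{x_i}$ define an affine morphism
\[
Y^q\to\overline{Y}{}^q\times B\Gm^2 .
\]
In particular $\Gamma(Y^q,-)$ commutes with colimits, and $\QCoh(Y^q)$ is generated by line bundles $N$ such that $\wt(N)$ has at most one element.
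\end{lemma}

\begin{proof}
Twisting by $\cO(x_2)$ preserves $I(M)$ and raises the degree by one. So $Y^q\cong\cH(2q)^{\sst}\times_{\cB}T$, which gives the first claim.

By Lemma~\ref{lem:basic}(1), $\Aut(M)$ acts faithfully on $M|_{x_1}\oplus M|_{x_2}$. Hence the $\Gm^2$-torsor defined by $\cL_1,\cL_2$ is an algebraic space. It is cohomologically affine over $\overline{Y}{}^q$, hence affine over it by Serre's criterion~\cite[Proposition~3.3]{Alp}. It follows that the line bundles $\rho^*\cO(l)\otimes\cL_1^i\otimes\cL_2^j$, for $l,i,j\in\Z$, generate. Such a line bundle has weight $i$ at every split point.
\end{proof}

Let $m\in\Z$ and $J\subset\mathbb{R}$. We say that $F\in\QCoh(Y^m)$ is \emph{built from weights in $J$} if it lies in the subcategory generated under shifts and colimits by the coherent complexes $F'$ with $\wt(F')\subset J$. In that case, for a perfect complex $G$, the object $G\otimes F$ is built from weights in $\wt(G)+J$. The following lemma is proved in Subsection~\ref{subsec:wall}.

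\begin{lemma}\label{lem:wall}
Let $m\in\Z$ and $F\in\QCoh(Y^m)$.
\begin{enumerate}
\item If $F$ is built from weights $<n$, then $\Gamma(Y^m,F)\xrightarrow{\sim}\Gamma(Y^{m-1/2},F)$.
\item If $F$ is built from weights $>-n$, then $\Gamma(Y^m,F)\xrightarrow{\sim}\Gamma(Y^{m+1/2},F)$.
\end{enumerate}
\end{lemma}

\subsection{Weights of the Fourier--Mukai transform}
For $a,q\in\frac12\Z$, the kernel $\cP$ on $X\times_TY$ defines transforms in both directions,
\[
\Phi^a\colon\QCoh(X^a)\to\QCoh(Y),\qquad\Psi^q\colon\QCoh(Y^q)\to\QCoh(X).
\]
By Lemma~\ref{lem:gen} they commute with colimits and base change. The projection formula gives
\begin{equation}\label{eq:pairing}
\Gamma(Y^q,\Phi^a(A)\otimes G)\cong\Gamma(X^a,A\otimes\Psi^q(G)),
\end{equation}
since both sides equal $\Gamma(X^a\times_TY^q,A\otimes\cP\otimes G)$. This isomorphism is compatible with base change in $T$, and with restriction from $X^a$ to $X^{a\pm1/2}$ when $a\in\Z$.

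\begin{prop}\label{prop:weight}
For $A\in\Perf(X^a)$ and $G\in\Perf(Y^q)$, the complexes $\Phi^a(A)$ and $\Psi^q(G)$ are perfect, and
\[
\wt(\Phi^a(A))\subset[a,a+n],\qquad\wt(\Psi^q(G))\subset[q,q+n].
\]
\end{prop}

\begin{proof}
By symmetry it is enough to treat $\Phi^a$. The projection $X^a\times_TY\to Y$ is a good moduli space morphism followed by a projective one, so its push-forward preserves bounded coherent complexes. As $\cP$ is flat over $Y$, the projection formula shows that $\Phi^a(A)$ has finite Tor-dimension. Hence it is perfect.

Let $M=M_1\oplus M_2$ be a split point over $t\in T$, and let $\cP_M$ be the restriction of $\cP$ to $X^a_t\times\{M\}$. The fiber of $\Phi^a(A)$ at $M$ is $\Gamma(X^a_t,A\otimes\cP_M)$, on which $\Aut(M_1)$ acts through $\cP_M$. Write $\cP_M=\bigoplus_d\cP_{M,d}$ for the weight decomposition. It suffices to show that $\cP_{M,d}\neq0$ implies $d\in[a,a+n]$.

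The sheaf $\cP_{M,d}$ is a summand of an MCM sheaf. If it is non-zero, its support contains an irreducible component of $X^a_t$, and hence a line bundle $L$ by Lemma~\ref{lem:basic}(3). By~\eqref{eq:P}, the weight of $\cP_M$ at $L$ is the difference of the Euler characteristics of $L\otimes M_1$ and $M_1$. So $d=\deg L|_{C_1}$, and $I(L)=[d-n,d]$. Since $L\in X^a$, this interval contains $a$.
\end{proof}

\subsection{Windows}
Let $q\in\frac12+\Z$. For $G\in\Perf(Y^q)_{w'}$ we put
\[
\Phi^L_q(G)=\Psi^q(G^{\vee})^{\vee}\in\Perf(X)_{-\chi'}.
\]
By Proposition~\ref{prop:weight} its weights lie in $[-q-n,-q]$. By~\eqref{eq:pairing}, for every $a\in\frac12\Z$ and $A\in\QCoh(X^a)$ we have an adjunction
\begin{equation}\label{eq:adj}
\Hom_{X^a}(\Phi^L_q(G),A)\cong\Hom_{Y^q}(G,\Phi^a(A)).
\end{equation}

\begin{lemma}\label{lem:generic}
If $a\notin\Z$, then $\Phi^L_q$ induces an equivalence $\Perf(Y^q)_{w'}\simeq\Perf(X^a)_{-\chi'}$.
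\end{lemma}

\begin{proof}
The unit and counit of~\eqref{eq:adj} commute with restriction to the fiber over a closed point $t\in T$. There they are isomorphisms, by Theorem~\ref{thm:MRV}. So their cones are perfect complexes which vanish on every fiber, and are zero.
\end{proof}

From now on $a=w/2$. We define the window
\[
\mathbb{W}_q=\{A\in\Perf(X^a)_{-\chi'} : \wt(A)\subset[-q-n,-q]\}.
\]
Every integer lies in one of these intervals. So by Lemma~\ref{lem:gen}, the windows $\mathbb{W}_q$ together generate $\QCoh(X^a)_{-\chi'}$.

\begin{prop}\label{prop:window}
Every object of $\Perf(Y^q)_{w'}$ has the form $\Phi^a(A)|_{Y^q}$ with $A\in\mathbb{W}_q$. For $A\in\mathbb{W}_q$ and $A'\in\QCoh(X^a)_{-\chi'}$, the natural map
\[
\Hom_{X^a}(A,A')\to\Hom_{Y^q}(\Phi^a(A),\Phi^a(A'))
\]
is an isomorphism.
\end{prop}

\begin{proof}
Put $a'=a+\frac12$ if $a\in\Z$, and $a'=a$ otherwise. Consider
\[
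\Perf(Y^q)_{w'}\xrightarrow{\ \Phi^L_q\ }\mathbb{W}_q\longrightarrow\Perf(X^{a'})_{-\chi'},
\]
where the second functor is restriction. The composition is an equivalence by Lemma~\ref{lem:generic}. The interval $[-q-n,-q]$ contains only $n$ integers, so $A_1^{\vee}\otimes A_2$ has weights $>-n$ for $A_1,A_2\in\mathbb{W}_q$. Thus the second functor is fully faithful by Lemma~\ref{lem:wall}(2), and the first one is an equivalence.

In particular $\Phi^L_q$ is a fully faithful left adjoint, so the unit $G\to\Phi^a(\Phi^L_q(G))|_{Y^q}$ is invertible. This gives the first claim. The second is~\eqref{eq:adj}, after writing $A=\Phi^L_q(G)$.
\end{proof}

Call $F\in\QCoh(Y)_{w'}$ \emph{admissible} if, for every $m\in\Z$, its restriction to $Y^m$ is built from weights in $[a,a+n]$. Admissible objects are closed under shifts and colimits. By Proposition~\ref{prop:weight} and Lemma~\ref{lem:gen}, they include the image of $\Phi^a$.

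\begin{prop}\label{prop:extend}
For $A\in\mathbb{W}_q$ and admissible $F$, the restriction map
\[
\Hom_Y(\Phi^a(A),F)\to\Hom_{Y^q}(\Phi^a(A),F)
\]
is an isomorphism.
\end{prop}

\begin{proof}
We first sharpen Proposition~\ref{prop:weight}. We claim that, for $m\in\Z$,
\begin{equation}\label{eq:strict}
\wt(\Phi^a(A)|_{Y^m})\subset
\begin{cases}
(a,a+n] & \text{if } m>q,\\
[a,a+n) & \text{if } m<q.
\end{cases}
\end{equation}
Weights are integers, so we may assume $a\in\Z$. For any $G\in\Perf(Y^m)$, Proposition~\ref{prop:weight} gives
\[
\wt(A\otimes\Psi^m(G))\subset[m-q-n,\ m-q+n].
\]
Suppose $m>q$. These weights are $>-n$, so Lemma~\ref{lem:wall}(2) applies on $X^a$. By~\eqref{eq:pairing}, the natural map
\[
\Phi^a(A)\to\Phi^{a+1/2}(A|_{X^{a+1/2}})
\]
becomes an isomorphism after applying $\Gamma(Y^m,-\otimes G)$. Perfect complexes generate $\QCoh(Y^m)$, so the map is an isomorphism on $Y^m$. Its target has weights $\geq a+\frac12$, again by Proposition~\ref{prop:weight}. If $m<q$, the weights of $A\otimes\Psi^m(G)$ are $<n$. The same argument with Lemma~\ref{lem:wall}(1) identifies $\Phi^a(A)$ on $Y^m$ with $\Phi^{a-1/2}(A|_{X^{a-1/2}})$, whose weights are $\leq a+n-\frac12$. This proves~\eqref{eq:strict}.

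Now put $K=\Phi^a(A)^{\vee}\otimes F$. By~\eqref{eq:strict}, the restriction $K|_{Y^m}$ is built from weights $<n$ if $m>q$, and from weights $>-n$ if $m<q$. Let $m^*$ be whichever of $m\pm\frac12$ is closer to $q$. In both cases Lemma~\ref{lem:wall} gives
\[
\Gamma(Y^m,K)\xrightarrow{\sim}\Gamma(Y^{m^*},K).
\]
Starting from $Y^q$, adjoin the open substacks $Y^m$ one at a time, in order of increasing $|m-q|$. Since each $I(M)$ is an interval, $Y^m$ meets the union of the earlier ones in $Y^{m^*}$. By Mayer--Vietoris, no step changes the cohomology of $K$. Passing to the limit, we get $\Gamma(Y,K)\cong\Gamma(Y^q,K)$.
\end{proof}

\subsection{Equivalence of categories}

\begin{thm}\label{thm:chart}
The functor $\Phi^a$ is an equivalence from $\QCoh(X^a)_{-\chi'}$ onto the category of admissible objects.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:window} and~\ref{prop:extend}, the map
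\[
\Hom_{X^a}(A,A')\to\Hom_Y(\Phi^a(A),\Phi^a(A'))
\]
is an isomorphism whenever $A$ lies in a window. The windows generate, and both sides take colimits in $A$ to limits. So $\Phi^a$ is fully faithful.

Being continuous, $\Phi^a$ has a right adjoint. The cone of the counit at an admissible object is admissible and right orthogonal to the image. It remains to show that any object $F$ with these two properties is zero.

By the same two propositions, $\Hom_{Y^q}(G,F)=0$ for all $q\in\frac12+\Z$ and $G\in\Perf(Y^q)_{w'}$. Hence $F|_{Y^q}=0$ for these $q$. Let $m\in\Z$, and let $N$ be a generating line bundle on $Y^m$ with $\wt(N)\subset\{i\}$. Then $N^{\vee}\otimes F$ is built from weights in $[a-i,a+n-i]$. These are $<n$ if $i>a$, and $>-n$ if $i\leq a$. So for one choice of sign, Lemma~\ref{lem:wall} gives
\[
\Hom_{Y^m}(N,F)=\Hom_{Y^{m\pm1/2}}(N,F)=0 .
\]
Thus $F$ vanishes on every $Y^m$, and $F=0$.
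\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:limit}, the source of $\Phi^{\rP}$ is the category $\QCoh(\Hig^{\red}(w)^{\sst})_{-\chi'}$. The presentation of $\cH(w)^{\sst}$ as a quotient shows that it is generated by the objects $A\boxtimes\cO_{k[-1]}$, with $A$ a vector bundle. Their images are perfect and satisfy~\eqref{eq:window}, by Proposition~\ref{prop:weight}. By (L1), $\Phi^{\rP}$ takes values in the limit category.

Charts cover $\cB$ and are closed under fiber products over $\cB$, and $\Phi$ commutes with base change. By Theorem~\ref{thm:chart} and \'etale descent, $\Phi$ is fully faithful, and its image consists of the objects which are admissible on every chart. The functor $\Phi^{\rP}$ is the one induced by $\Phi$ on $k[\epsilon]$-module objects. So it is fully faithful as well, and an object lies in its image if its push-forward along $\cH(\chi)\times k[-1]\to\cH(\chi)$ lies in the image of $\Phi$. This push-forward preserves colimits and coherence, and it preserves weights by Lemma~\ref{lem:nak}. By (L2), the image of $\Phi^{\rP}$ therefore contains the limit category.

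The functor is $\rB^{\red}$-linear by construction, and the Wilson/Hecke compatibility is Theorem~\ref{thm:WH}.
\end{proof}

\begin{remark}\label{rmk:whit}
Take $\chi=-n$, and let $s$ be the Hitchin section $b\mapsto\cO_{\cC_b}$. By~\eqref{eq:P} the kernel is trivial along $s$, so
\[
\Hom(\Phi(\cO),\Phi(A))\cong\Gamma(\cH(w)^{\sst},A)\cong\Gamma(\cB,s^*\Phi(A)).
\]
Hence $\Phi(\cO)$ corepresents $\Gamma(\cB,s^*(-))$ on the limit category. This is the Whittaker normalization $\Phi(\cO)\cong s_!\cO_{\cB}$ of~\cite{Toda}.
\end{remark}

\section{Proofs of two lemmas}

\subsection{Proof of Lemma~\ref{lem:small}}\label{subsec:small}
\begin{proof}
Put $K=f_*\widetilde{N}$ and $K'=f_*\cHom(\widetilde{N},\omega_{\widetilde{\cM}})$, where $\omega$ denotes the dualizing line bundle. The dual of an MCM sheaf is a sheaf, so both complexes lie in degrees $[0,1]$. Grothendieck duality gives $K\cong\cHom(K',\omega_{\cM})$.

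Write $\Gamma_{\cZ}$ for the local cohomology complex. Since $\cZ$ has codimension at least three, $\Gamma_{\cZ}(\omega_{\cM})$ and $\Gamma_{\cZ}(N)$ lie in degrees $\geq3$. Therefore
\[
\Gamma_{\cZ}(K)\cong\cHom(K',\Gamma_{\cZ}(\omega_{\cM}))
\]
lies in degrees $\geq2$. Let $j$ be the inclusion of $\cM\setminus\cZ$, and consider
\[
K\to j_*j^*K\cong j_*j^*N\leftarrow N .
\]
On cohomology sheaves, the left map is bijective in degree $0$ and injective in degree $1$. The right map is bijective in both degrees. Hence $K$ is a sheaf, isomorphic to $N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:wall}}\label{subsec:wall}
\begin{proof}
We prove (1); for (2), reverse the grading below. Both sides commute with colimits, so we may assume that $F$ is coherent with weights $<n$. We may also assume that its central weight is zero, as otherwise both sides vanish.

It suffices to work over an affine open subset of $\overline{Y}{}^m$. By Lemma~\ref{lem:gen}, the stack there is $\Spec R/\Gm^2$, and the diagonal torus acts trivially. Grade $R$ by the weights of the first factor. Then the open subset is $\Spec R_0$, the fixed points are the split sheaves, and $F$ is a complex of graded $R$-modules.

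We first identify the locus which is removed. By~\eqref{eq:I}, the complement of $Y^{m-1/2}$ consists of the extensions
\[
0\to N_1\to M\to N_2\to0,
\]
where $N_i$ is a line bundle on $C_i$ and $\deg N_1=m$. The space $\Ext^1_S(N_2,N_1)$ has weight one, so the functions on it have weights $\leq0$. Pulling back along the universal extension, we see that $R_{>0}$ vanishes at every such $M$. Likewise $R_{<0}$ vanishes on the complement of $Y^{m+1/2}$. Conversely, suppose that $R_{>0}$ vanishes at a point $M$ which is not fixed. Its orbit is not closed, so $M$ is strictly semistable, that is, $m$ is an endpoint of $I(M)$. Since $R_{<0}$ does not vanish at $M$, we have $M\in Y^{m+1/2}$, and so $M\notin Y^{m-1/2}$. Thus the complement of $Y^{m-1/2}$ is the zero locus $Z$ of $R_{>0}$.

We must show that the weight zero part of $\Gamma_Z(F)$ vanishes. Localize $R_0$ at a maximal ideal $\mathfrak{m}_0$. If $R_{>0}$ generates the unit ideal, there is nothing to prove. Otherwise $\mathfrak{m}=\mathfrak{m}_0\oplus\bigoplus_{d\neq0}R_d$ is the unique maximal homogeneous ideal, so the graded Nakayama lemma applies. It corresponds to a split sheaf $M$.

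In non-zero weights, the tangent complex of $\Spec R$ at $\mathfrak{m}$ agrees with that of $\Hig$, which is $\Hom_S(M,M)[1]$. By Lemma~\ref{lem:basic}(2), this part lies in degree zero, and consists of the weights $1$ and $-1$, each with multiplicity $n$. Embed $\Spec R$ in a localized representation, and cut the latter down by homogeneous equations of $\Spec R$ with independent differentials. We obtain $R=Q/\mathfrak{a}$, where $Q$ is a regular graded-local ring with the same cotangent space as $R$. The space $\mathfrak{a}/\mathfrak{m}\mathfrak{a}$ is dual to $H^1$ of the tangent complex, so it has weight zero. As $R$ is lci, $\mathfrak{a}$ is generated by a regular sequence of weight zero. By Lemma~\ref{lem:nak}, applied to $\Lambda=R\otimes_Qk$, the complexes $F\otimes_Qk$ and $F\otimes_Rk$ have the same weights. So $F$ has a finite graded free resolution over $Q$ with generators of weights $<n$.

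Choose $v_1,\dots,v_n\in Q_1$ lifting a basis of the weight one part of the cotangent space. They form a regular sequence. The cotangent space of $Q/(v_1,\dots,v_n)$ has weights $\leq0$, and by Krull's intersection theorem so does the ring itself. In particular the $v_i$ generate the same ideal as $Q_{>0}$, so they cut out $Z$ in $\Spec R$. Moreover
\[
\Gamma_{(v_1,\dots,v_n)}(Q)=\operatorname*{colim}_{l}\ (v_1\cdots v_n)^{-l}\cdot Q/(v_1^l,\dots,v_n^l)\,[-n]
\]
has weights at most $-nl+n(l-1)=-n$. Together with the resolution of $F$, this shows that all weights of $\Gamma_Z(F)$ are negative.
\end{proof}

\end{document}
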